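\documentclass[10pt]{amsart}
\usepackage{a4,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{assum}[theo]{Assumptions}
\theoremstyle{definition}
\newtheorem{rems}[theo]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\hh}{\mathfrak h}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}

\title[Littman's theorem without smooth structure]{Littman's theorem for diffusion operators and for cosine operator functions on $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wave equation on $\R^n$ is well-posed in $L^p$ only if $p=2$ or $n=1$. We extend this alternative to spaces without smooth structure, replacing $n$ by the spectral dimension $d$. A symmetric diffusion operator with a carr\'e du champ, a nonconstant function of bounded gradient and $d>1$ generates a cosine operator function on $L^p$ only for $p=2$. On $L^1$, an arbitrary generator of positive spectral dimension has $d=1$ and obeys a pointwise Weyl law. As applications we discuss Ahlfors regular spaces with Gaussian heat kernel bounds, and fractals.
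\end{abstract}

\maketitle

\section{Introduction}

Well-posedness of the second order problem
\begin{equation}\tag{ACP$_2$}
\ddot u(t)=Au(t),\quad t\in\R,\qquad u(0)=f,\quad \dot u(0)=g,
\end{equation}
means that $A$ generates a cosine operator function (see \cite{Fa85} and \cite[\S~3.14]{ABHN01}). On $L^2$ this holds for every self-adjoint operator that is bounded above. On the other $L^p$-spaces generators are much rarer. The following two known results are our starting point.

\begin{prop}\label{known}
Let $1\le p<\infty$.
\begin{enumerate}
\item \emph{(Littman \cite{Li63})} The Laplacian generates a cosine operator function on $L^p(\R^n)$ if and only if $p=2$ or $n=1$.
\item \emph{(Mugnolo \cite[Prop.~7.1]{Mu06})} The second derivative with the dynamical boundary conditions $\ddot u(t,j)=\alpha_ju'(t,j)+\beta_ju(t,j)$, $j=0,1$, generates a cosine operator function on $L^p(0,1)\times\mathbb C^2$.
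\end{enumerate}
\end{prop}

The space in (2) is $L^p([0,1],dx+\delta_0+\delta_1)$, so that one is led to consider general measure spaces. In several variables, however, \cite{Mu06} ends with the same alternative ``$p=2$ or $n=1$'' as in (1). Our aim is to decide whether this alternative is peculiar to differential operators on manifolds.

\bigskip
An abstract operator has a natural dimension, which is read off the kernel $k_t$ of $e^{tA}$. We say that $A$ has \emph{spectral dimension} $d$ if there are $c_0,c_1>0$ such that
\begin{equation}\tag{H$_d$}
\|k_t\|_\infty\le c_1t^{-d/2}\quad(0<t\le1),\qquad
\liminf_{t\to0}t^{d/2}|k_t(x,x)|\ge c_0\quad\text{for a.e. }x.
\end{equation}
We distinguish two cases, and our main results are as follows.
\begin{itemize}
\item Let $A$ be a symmetric diffusion operator with a carr\'e du champ and a nonconstant function of bounded gradient. \emph{If $d>1$, then $A$ generates a cosine operator function on $L^p$ only for $p=2$} (Theorem~\ref{mainp}). This covers all Ahlfors regular spaces of dimension larger than one with two-sided Gaussian heat kernel bounds.
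\item Let $A$ be \emph{any} generator of a cosine operator function on $L^1$ with spectral dimension $d>0$. \emph{Then $d=1$, and $\sqrt t\,k_t(x,x)$ converges a.e.\ as $t\to0$} (Theorem~\ref{main1} and Corollary~\ref{done}). No symmetry, positivity or locality is assumed. In particular, the wave equation is ill-posed in $L^1$ on Sierpi\'nski gaskets and carpets.
\end{itemize}

\bigskip
Littman's theorem has been extended to hyperbolic systems by Brenner \cite{Br66} and to boundary value problems by Keyantuo and Warma \cite{KW05}. Miyachi \cite{Mi80} and Peral \cite{Pe80} showed that the Euclidean wave propagator loses exactly $(n-1)|\frac1p-\frac12|$ derivatives. This lower bound passes to elliptic operators by transplantation \cite{KST82}. Closest to our work is the theorem of Martini, M\"uller and Nicolussi Golo \cite{MMN23}, who used Fourier integral operators to prove it for all smooth bracket-generating sub-Laplacians. We are not aware of comparable results without a Euclidean or sub-Riemannian local model.

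In our setting there need not be any positive loss of derivatives to detect. For every $d>1$ there is a diffusion operator, on a space of Laakso type, for which $\cos(t\sqrt{-A})(I-A)^{-\varepsilon}$ is bounded on all $L^p$ for every $\varepsilon>0$ (Proposition~\ref{laakso}). We therefore use a different obstruction: under a group on $L^p$, $p\ne2$, functions of comparable size cannot escape from one set at arbitrarily many separated time scales.

\bigskip
This principle is proved in Section~2. In Section~3 we construct pulses that travel at unit speed for as long as we please, and in Section~4 we show that for $d>1$ each of them eventually falls behind. Section~5 treats $L^1$ and is independent of Sections~3 and~4. Applications, and the limits of the results, are discussed in Section~6.

\section{General results on cosine operator functions}

All measure spaces are $\sigma$-finite with separable $L^1$, and functions are complex-valued. A cosine operator function $C$ is strongly continuous and satisfies $C(0)=I$ and
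\begin{equation}\label{dal}
2C(s)C(s')=C(s+s')+C(s-s').
\end{equation}
It is even and $\|C(s)\|=O(e^{\omega|s|})$ for some $\omega\ge0$. By \cite[Thm.~3.14.17]{ABHN01} its generator $A$ also generates the analytic semigroup
\begin{equation}\label{weier}
e^{tA}=\int_\R g_t(s)C(s)\,ds,\qquad g_t(s):=(4\pi t)^{-1/2}e^{-s^2/4t}.
\end{equation}
We need Fattorini's theorem \cite[Thm.~3.16.7]{ABHN01}: if $A$ generates a cosine operator function and a bounded semigroup on $L^p$, $1<p<\infty$, then $i(-A)^{1/2}$ generates a strongly continuous group on $L^p$.

\begin{lemma}\label{reduce}
Let $A$ be the generator of a symmetric sub-Markovian semigroup on $L^2$, and let $p_0\in[1,\infty]\setminus\{2\}$. Assume that $C(t)=\cos(t\sqrt{-A})$ is $L^{p_0}$-bounded for all $t$ in a set of positive measure. Then there are $1<q<2<p<\infty$ such that $e^{it\sqrt{-A}}$ is bounded on $L^p$ and on $L^q$, uniformly for $|t|\le1$.
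\end{lemma}

\begin{proof}
One of the closed sets $S=\{t:\|C(t)\|_{p_0\to p_0}\le M\}$ has positive measure. For every small $r$ there is thus an $s$ with $s,\,s+\frac r2,\,s+r\in S$. By \eqref{dal},
$$C(r)=2C(s+r)C(s)-2C(s+\tfrac r2)^2+I.$$
Hence $C$ is $L^{p_0}$-bounded near $0$, and then on compact intervals. By duality and interpolation it defines a strongly continuous cosine operator function on $L^r$ for all $r$ strictly between $p_0$ and $p_0'$. Taking Laplace transforms, we see that its generator is the $L^r$-realization of $A$. Fattorini's theorem gives a group on $L^r$. It agrees with $e^{it\sqrt{-A}}$ on $L^2\cap L^r$, since the resolvents of the square roots agree there.
\end{proof}

By the Marcinkiewicz--Zygmund theorem, a bounded operator on $L^r(Y)$ acts with the same norm on $L^r(Y;\hh)$ for each Hilbert space $\hh$. It is well known that translations by different amounts fail the corresponding square function estimate. The next lemma turns this observation into a restriction on arbitrary groups.

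\begin{lemma}\label{scales}
Let $1<q<2<p<\infty$, $M\ge1$ and $c>0$. There are $N\in\mathbb N$ and $K,\delta>0$, depending only on these numbers, for which the following situation cannot occur.

The numbers $L_1\le\dots\le L_N$ are powers of $2$; $W$ is a strongly continuous unitary group on some $L^2(Y)$ with norm at most $M$ on $L^p(Y)$ and $L^q(Y)$ for $0\le s\le L_N$; and $f_1,\dots,f_N\in L^2(Y;\hh)$ satisfy
\begin{enumerate}[(a)]
\item $\|f_n\|_2\ge c$ and $|f_n|\le\Phi$ for all $n$, where $\|\Phi\|_p,\|\Phi\|_q\le M$;
\item $\|W(s)f_n-f_n\|_2^2\le\delta$ for $n\ge2$ and $0\le s\le L_{n-1}$;
\item $L_n^{-1}\int_I\|\one_\Sigma W(s)f_n\|_2^2\,ds\le\delta$ for all $n$, all intervals $I$ of length $L_n$ and all $\Sigma\subset Y$ of measure $|\Sigma|\le K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\beta,\kappa>0$ by $\beta^{2-q}M^{2q}=c^2/2=M^4\kappa^{1-2/p}$. Since $q<2$, we can choose $N$ with
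\begin{equation}\label{choiceN}
\beta^q(N\kappa-1)>M^{2q}N^{q/2}.
\end{equation}
Set $K:=4M^2/\beta^2$ and $\delta:=\beta^2/(5N^2)$, and suppose that the situation occurs.

Let $w_n(s):=W(s)f_n$ and $\Sigma_n(s):=\{|w_n(s)|>\beta\}$ for $0\le s\le L_N$. The $L^q$-bound shows that the integral of $|w_n(s)|^2$ outside $\Sigma_n(s)$ is at most $c^2/2$. The $L^p$-bound and H\"older's inequality then yield $|\Sigma_n(s)|\ge\kappa$.

Let $n<m$ and $I=[s_0,s_0+L_n]\subset[0,L_N]$. Since $\|\Phi\|_2\le M$, the set $\Sigma:=\{|w_m(s_0)|>\beta/2\}$ has measure at most $K$. Moreover,
$$|\Sigma_n(s)\cap\Sigma_m(s)|\le\beta^{-2}\|\one_\Sigma w_n(s)\|_2^2+4\beta^{-2}\|w_m(s)-w_m(s_0)\|_2^2 .$$
By (b) and (c) the mean of the left-hand side over $I$ is at most $5\delta/\beta^2=N^{-2}$. As $[0,L_N]$ is tiled by such intervals, there is an $s$ with $\sum_{n<m}|\Sigma_n(s)\cap\Sigma_m(s)|\le1$. For this $s$ the union of the sets $\Sigma_n(s)$ has measure at least $N\kappa-1$. Hence
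$$\beta^q(N\kappa-1)\le\Big\|\Big(\sum_n|w_n(s)|^2\Big)^{1/2}\Big\|_q^q\le M^q\|\sqrt N\,\Phi\|_q^q,$$
which contradicts \eqref{choiceN}.
\end{proof}

Finally, we fix the meaning of $k_t(x,x)$. We call $S\in\mathcal L(L^1(X,\mu))$ a \emph{kernel operator} if $Sf(x)=\int S(x,y)f(y)\,d\mu(y)$, where $\operatorname{ess\,sup}_y\|S(\cdot,y)\|_1<\infty$. This number equals $\|S\|$. The kernel operators form a closed left ideal, with $(S'S)(\cdot,y)=S'[S(\cdot,y)]$.

Let $e^{tA}$, $t>0$, be kernel operators on $L^1$ such that
\begin{equation}\label{rows}
k_t^*(x):=\|k_t(x,\cdot)\|_\infty<\infty\qquad\text{for a.e. }x .
\end{equation}
For $x$ outside one null set and all rational $t,\tau>0$ we have
$$k_{t+\tau}(\cdot,x)=e^{tA}k_\tau(\cdot,x),\qquad k_{t+\tau}(x,\cdot)=(e^{tA})'k_\tau(x,\cdot).$$
We use these identities to define the rows and columns at all positive times, and set
$$k_t(x,x):=\int k_{t/2}(x,y)k_{t/2}(y,x)\,d\mu(y).$$
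This is continuous in $t$. If the semigroup is analytic, then so is $k_t^*(x)$.

\section{General framework and basic results}

In this and the next section we impose the following. For diffusion Dirichlet forms we refer to \cite[Chapt.~I]{BH91}.

\begin{assum}\label{ass}
The operator $A$ is the generator of a symmetric Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(X,\mu)$, and:
\begin{enumerate}
\item $\mathcal E(u,v)=\int\Gamma(u,v)\,d\mu$ for a nonnegative symmetric bilinear map $\Gamma:\mathcal F\times\mathcal F\to L^1$, and
$$\Gamma(G(u_1,\dots,u_m),v)=\sum_j(\partial_jG)(u_1,\dots,u_m)\Gamma(u_j,v)$$
for real $u_j,v\in\mathcal F$ and Lipschitz $G\in C^1(\R^m)$ with $G(0)=0$;
\item there is a real $\psi\in\mathcal F$ with $0\ne\Gamma(\psi,\psi)\in L^\infty$;
\item $A$ satisfies $(\mathrm H_d)$.
\end{enumerate}
\end{assum}

We write $\Gamma(u,v)=\nabla u\cdot\nabla v$. This is only a notation: the pairing is extended bilinearly to formal sums $\zeta=\sum g_j\nabla u_j$ with measurable coefficients, $|\zeta|^2:=\zeta\cdot\bar\zeta$, and the square integrable sums are completed to a Hilbert space. By (1), the product rule holds in $\mathcal F\cap L^\infty$. By (2) and truncation, it also holds for $G(\psi)u\in\mathcal F$ whenever $u\in\mathcal F$ and $G\in C^1(\R)$ is bounded with bounded derivative.

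\bigskip
We normalize $\|\nabla\psi\|_\infty=1$. Given $\eta\in(0,1)$, we choose a set $E$ with
$$0<\mu(E)<\infty,\qquad|\nabla\psi|^2\ge1-\eta\ \text{ on }E.$$
From now on all integrals over $X$ are taken with respect to $\nu:=\mu/\mu(E)$, and $\|\cdot\|$ denotes $L^2$-norms. For a large parameter $\lambda$ we set
$$H:=-\lambda^{-2}A,\quad B:=H^{1/2},\quad\partial:=\lambda^{-1}\nabla,\quad\Psi:=\lambda\psi,\quad\Lambda:=\lambda^d\mu(E).$$
Thus $\|\partial u\|=\|Bu\|$ and $\partial\Psi=\nabla\psi$. \emph{Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $c_0,c_1,d$. The symbol $o(1)$ refers to $\lambda\to\infty$ with all other parameters, including $E$, fixed.}

The kernel $p_t$ of $e^{-tH}$ with respect to $\nu$ satisfies $0\le p_t\le c_1\Lambda t^{-d/2}$ for $t\le\lambda^2$. Since the semigroup is sub-Markovian, for such $t$ and all $S\subset X$ we get
\begin{equation}\label{hs}
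\|\one_Se^{-tH}\|_\HS^2\le c_1\Lambda t^{-d/2}\nu(S).
\end{equation}

If $\hh$ is an $L^2$-space, then a function $g\in L^2(X;\hh)$ is the kernel of a Hilbert--Schmidt operator from $\hh$ to $L^2(X)$, with which we identify it. It has the Hilbert--Schmidt norm $\|g\|$ and an operator norm $\|g\|_\op$. Operators on $L^2(X)$ act on $g$ by composition, and $\partial$ acts componentwise.

For $R\ge1$ and $\lambda\ge 2R$ we take $\hh:=L^2(X)$ and define
$$a=a_R:=\Lambda^{-1/2}R^{d/2}e^{-R^2H}\one_E\in L^2(X;\hh).$$
One may think of $a$ as a random field of unit size on $E$ with correlation length $R$. Clearly
\begin{equation}\label{aprop}
\|a\|_\op^2\le R^d/\Lambda,\qquad|a|^2\le c_1e^{-R^2H}\one_E\le c_1 .
\end{equation}
Moreover,
\begin{equation}\label{aprop2}
2^{-d/2}c_0-o(1)\le\|a\|^2\le c_1,\qquad\|\partial a\|\lesssim R^{-1}.
\end{equation}
Indeed, $\|a\|^2=(R/\lambda)^d\int_Ek_{2R^2/\lambda^2}(x,x)\,d\nu(x)$, so the lower bound follows from Fatou's lemma. The upper bounds follow from \eqref{hs} and $\|Be^{-R^2H/2}\|_\op\le R^{-1}$.

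Fix once and for all $F(r)=\int\varphi(\xi)e^{i\xi r}d\xi$ with $\varphi\in C_c^\infty(1,2)$ and $\|F\|=1$. On $Y:=X\times\R$ we define the \emph{pulse} $f_R$ and a unitary group $W$ by
$$f_R(x,\theta):=F(\Psi(x)-\theta)a_R(x),\qquad(W(s)g)(\cdot,\theta):=e^{isB}g(\cdot,\theta+s).$$
The relation $W(s)f_R\approx f_R$ says that the wave $e^{-isB}f_R$ has moved a distance $s$ in the direction of $\Psi$ without changing its shape. By \eqref{aprop2},
\begin{equation}\label{fbound}
\|f_R\|+\|Bf_R\|\lesssim1 .
\end{equation}

\begin{lemma}\label{stay}
For each $s\in\R$ we have $\|\one_{X\setminus E}\,e^{isB}f_R\|=o(1)$. In particular, $\|\one_{X\setminus E}\,a\|=o(1)$.
\end{lemma}

\begin{proof}
For $t>0$, Jensen's inequality and \eqref{aprop} give
$$\int|e^{-tH}f_R(\cdot,\theta)|^2d\theta\le e^{-tH}|a|^2\le c_1e^{(t+R^2)\lambda^{-2}A}\one_E .$$
The right-hand side tends to $c_1\one_E$ in $L^1$. Thus $\|\one_{X\setminus E}\,\phi(H)f_R\|=o(1)$ for $\phi(r)=e^{-tr}$. By the Stone--Weierstrass theorem this holds for all $\phi\in C_0[0,\infty)$, and by \eqref{fbound} for all bounded continuous $\phi$.
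\end{proof}

\begin{lemma}\label{travel}
There is a constant $c_2=c_2(c_0,c_1,d)$ such that
$$\|W(s)f_R-f_R\|^2\le s^2\big(c_2(R^{-1}+\eta)+o(1)\big)\qquad\text{for all }s\in\R .$$
\end{lemma}

\begin{proof}
Let $b=b_\xi:=e^{i\xi\Psi}a$. Then $(W(s)f_R)(\cdot,\theta)=\int\varphi(\xi)e^{-i\xi\theta}e^{is(B-\xi)}b_\xi\,d\xi$. By Plancherel's theorem it suffices to show that
$$\|(B-\xi)b\|^2\lesssim R^{-1}+\eta+o(1)\qquad\text{uniformly for }\xi\in[1,2].$$
Put $w:=(e^{-\xi^2}-e^{-H})b$. For $r\ge0$ we have $(r-\xi)^2\lesssim(r^2-\xi^2)(e^{-\xi^2}-e^{-r^2})$. Hence the spectral theorem gives
$$\|(B-\xi)b\|^2\lesssim J:=\langle\partial b,\partial w\rangle-\xi^2\langle b,w\rangle .$$
By \eqref{aprop}, \eqref{aprop2} and the Markov property, the $L^\infty$- and $L^2$-norms of $b,w$ and the $L^2$-norms of $\partial b,\partial w$ are all $O(1)$. Let $b_j,w_j$ be the components in an orthonormal basis of $\hh$. By the product rule and the Cauchy--Schwarz inequality, the series $z:=\sum_jb_j\bar w_j$ converges in $\mathcal F$, and $\|z\|+\|\partial z\|\lesssim1$.

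Since $\|\partial b-i\xi b\,\partial\Psi\|\lesssim R^{-1}$, we have
\begin{align*}
\langle\partial b,\partial w\rangle&=i\xi\int\sum_jb_j\,\partial\bar w_j\cdot\partial\Psi+O(R^{-1}),\\
\int\partial z\cdot\partial\Psi&=\int\sum_jb_j\,\partial\bar w_j\cdot\partial\Psi+i\xi\int z|\partial\Psi|^2+O(R^{-1}).
\end{align*}
Consequently
$$J=i\xi\int\partial z\cdot\nabla\psi-\xi^2\int z\,(1-|\nabla\psi|^2)+O(R^{-1}).$$
The second integral is $O(\eta)+o(1)$, by the choice of $E$ and Lemma~\ref{stay}. For every $\tilde\psi\in D(A)$ the first one is bounded by
$$\lambda^{-1}\|z\|\|A\tilde\psi\|+\|\partial z\|\|\nabla(\psi-\tilde\psi)\|.$$
Since $D(A)$ is dense in $\mathcal F$, it is $o(1)$.
\end{proof}

\section{The case of diffusion operators on $L^p$}

We now assume that $d>1$. The part of the wave that still moves at unit speed at time $s$ is measured by
$$v(s)(\cdot,\theta):=\overline F(\Psi-\theta-s)\,e^{-isB}f_R(\cdot,\theta).$$
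An energy estimate will show that $v$ consists, for most times, of plane waves with slowly varying amplitudes. For $d>1$ there are too few of these to carry the pulse.

\begin{prop}\label{front}
For all $R\ge1$ and $\delta>0$ there is an $L_0$, independent of $\eta$ and $E$, such that
$$\limsup_{\lambda\to\infty}\frac1L\int_{-L}^L\|v(s)\|^2ds\le\delta\qquad\text{for all }L\ge L_0 .$$
\end{prop}

\begin{proof}
\emph{Step 1: an energy estimate.} We use the ghost weight method of Alinhac \cite{Al01}. For functions of $(s,x)$ put $\mathcal Du:=\partial u+\dot u\,\partial\Psi$. Let $G(r):=\int_{-\infty}^r|F|^2$, so that $0\le G\le1$. Below, $G$ and $G'$ are evaluated at $\Psi-\theta-s$. If $u(s)=e^{-isB}u_0$ with $u_0\in D(H)$, then
$$\langle\ddot u,G\dot u\rangle=-\langle\partial u,G\,\partial\dot u+G'\dot u\,\partial\Psi\rangle.$$
Since $|\partial\Psi|\le1$, it follows that
$$\frac d{ds}\int G\,(|\dot u|^2+|\partial u|^2)=-\int G'\big(|\mathcal Du|^2+(1-|\partial\Psi|^2)|\dot u|^2\big)\le-\int G'|\mathcal Du|^2 .$$
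Hence $\int_\R\int_XG'|\mathcal Du|^2\le2\|Bu_0\|^2$. By density this holds for all $u_0\in\mathcal F$.

Now $\mathcal D$ commutes with multiplication by $\overline F(\Psi-\theta-s)$. We apply the estimate to the components of $f_R(\cdot,\theta)$, sum, and integrate in $\theta$. Together with \eqref{fbound} this gives
\begin{equation}\label{ghost}
\int_\R\|\mathcal Dv(s)\|^2ds\lesssim1,\qquad\|v(s)\|+\|\dot v(s)\|\lesssim1 .
\end{equation}

\emph{Step 2: counting low frequencies.} We regard $v(s)$ as a function on $X$ with values in $L^2(\R;\hh)$. The associated operator is
$$\phi\mapsto\int\overline F(\Psi-\theta-s)\,e^{-isB}F(\Psi-\theta)\,a\,\phi(\theta)\,d\theta .$$
The Cauchy--Schwarz inequality in $\theta$, applied at each point of $X$, and \eqref{aprop} show that
\begin{equation}\label{vop}
\|v(s)\|_\op^2\lesssim R^d/\Lambda .
\end{equation}
Further, let $g$ be any vector-valued function of finite energy, and let $t\le\lambda^2$. Splitting $g=e^{-tH}g+(I-e^{-tH})g$ and using \eqref{hs} we find
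\begin{equation}\label{count}
\|\one_Eg\|^2\le2c_1\Lambda t^{-d/2}\|g\|_\op^2+2t\|\partial g\|^2 .
\end{equation}

\emph{Step 3: a Fourier transform in time.} Fix a real $h\in C_c^\infty(-1,1)$ with $\|h\|=1$. For $\varepsilon\in(0,1)$ and $\sigma,\xi\in\R$ put
$$h_\sigma(s):=\sqrt\varepsilon\,h(\varepsilon(s-\sigma)),\qquad g_\xi:=e^{-i\xi\Psi}\int e^{i\xi s}h_\sigma(s)v(s)\,ds .$$
By \eqref{vop} we have $\|g_\xi\|_\op^2\lesssim R^d/(\varepsilon\Lambda)$. An integration by parts in $s$ gives
$$\partial g_\xi=e^{-i\xi\Psi}\int e^{i\xi s}\big(h_\sigma\,\mathcal Dv+h_\sigma'\,v\,\partial\Psi\big)\,ds .$$
Plancherel's theorem and \eqref{ghost} therefore yield
$$\int\|\partial g_\xi\|^2d\xi\lesssim\int h_\sigma^2\|\mathcal Dv\|^2ds+\varepsilon^2,\qquad\int\xi^2\|g_\xi\|^2d\xi\lesssim1,$$
as well as $\int\|\one_Eg_\xi\|^2d\xi=2\pi\int h_\sigma^2\|\one_Ev\|^2ds$. We split the $\xi$-integral at $|\xi|=\xi_0$ and apply \eqref{count} for $|\xi|\le\xi_0$. This gives
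$$\int h_\sigma^2\|\one_Ev\|^2ds\lesssim\xi_0^{-2}+\xi_0R^dt^{-d/2}\varepsilon^{-1}+t\varepsilon^2+t\int h_\sigma^2\|\mathcal Dv\|^2ds .$$

Because $d>1$, we can take $t=\varepsilon^{-\gamma}$ with $2/d<\gamma<2$. Let $L\ge1/\varepsilon$ and integrate over $|\sigma|\le2L$. The integral of $h_\sigma(s)^2$ is at most $1$, and equals $1$ if $|s|\le L$. By \eqref{ghost} we obtain, for large $\lambda$,
$$\frac1L\int_{-L}^L\|\one_Ev(s)\|^2ds\lesssim\xi_0^{-2}+\xi_0R^d\varepsilon^{\gamma d/2-1}+\varepsilon^{2-\gamma}+\frac{\varepsilon^{-\gamma}}L .$$
We choose first $\xi_0$ large, then $\varepsilon$ small, and then $L_0$ large. The contribution of $X\setminus E$ is $o(1)$ by Lemma~\ref{stay} and dominated convergence.
\end{proof}

\begin{cor}\label{escape}
For all $R\ge1$ and $K,\delta>0$ there is an $L(R,K,\delta)$, independent of $\eta$ and $E$, with the following property. If $L\ge L(R,K,\delta)$ and $\lambda$ is large enough, then
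$$\frac1L\int_I\|\one_\Sigma W(s)f_R\|^2ds\le\delta$$
for all intervals $I$ of length $L$ and all $\Sigma\subset Y$ of measure at most $K$.
\end{cor}

\begin{proof}
Consider the operators
$$w_\theta(s):=(W(s)f_R)(\cdot,\theta)=e^{isB}F(\Psi-\theta-s)a,\qquad\rho_\theta:=\frac1L\int_Iw_\theta(s)w_\theta(s)^*ds.$$
Observe that $w_\theta(s')^*w_\theta(s)=a^*\,v(s'-s)(\cdot,\theta+s)$. Hence, by \eqref{aprop},
$$\int\|\rho_\theta\|_\HS^2\,d\theta=\frac1{L^2}\int_I\!\int_I\!\int\|w_\theta(s')^*w_\theta(s)\|_\HS^2\,d\theta\,ds\,ds'\le\frac{R^d}\Lambda\,m_L,$$
where $m_L:=L^{-1}\int_{-L}^L\|v(s)\|^2ds$. Let $\Sigma_\theta\subset X$ be the sections of $\Sigma$, and let $0<t\le1$. By \eqref{hs} and the Cauchy--Schwarz inequality,
$$\frac1L\int_I\|\one_\Sigma e^{-tH}W(s)f_R\|^2ds=\int\operatorname{tr}\big(e^{-tH}\one_{\Sigma_\theta}e^{-tH}\rho_\theta\big)\,d\theta\le\big(c_1t^{-d/2}KR^dm_L\big)^{1/2}.$$
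On the other hand, $\|(I-e^{-tH})W(s)f_R\|^2\lesssim t$ by \eqref{fbound}. We choose $t$ small and then apply Proposition~\ref{front}. None of these bounds depends on $I$ or $\Sigma$.
\end{proof}

\begin{theo}\label{mainp}
Let the Assumptions~\ref{ass} hold with $d>1$, and let $p_0\in[1,\infty]$, $p_0\ne2$. Then $\cos(t\sqrt{-A})$ is unbounded on $L^{p_0}(X)$ for almost every $t\in\R$. In particular, $A$ generates a cosine operator function on $L^p(X)$ if and only if $p=2$.
\end{theo}

\begin{proof}
Suppose the contrary, and take $p,q$ from Lemma~\ref{reduce}. There is an $M\ge1$, independent of $E$ and $\lambda$, that bounds the norms of $W(s)$ on $L^p(Y)$ and $L^q(Y)$ for $|s|\le\lambda$. The function
$$\Phi(x,\theta):=\sqrt{c_1}\,\one_E(x)\,|F(\Psi(x)-\theta)|$$
has $\|\Phi\|_r=\sqrt{c_1}\|F\|_r$, so we may assume that also $\|\Phi\|_p,\|\Phi\|_q\le M$. Let $c^2:=2^{-1-d/2}c_0$, and let $N,K,\delta$ be given by Lemma~\ref{scales}.

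Put $R_1:=1$. Given $R_n$, let $L_n\ge L(R_n,K,\delta/2)$ be a power of $2$ that exceeds its predecessors, and choose $R_{n+1}\ge1$ with $c_2L_n^2/R_{n+1}\le\delta/4$. These choices do not involve $\eta$ or $E$. After $N$ steps we choose $\eta$ with $c_2L_N^2\eta\le\delta/4$, and then $E$.

Set $f_n:=\one_Ef_{R_n}$. By Lemma~\ref{stay} we have $\|f_n-f_{R_n}\|=o(1)$. Let $\lambda\ge L_N$ be sufficiently large. Then condition (a) of Lemma~\ref{scales} holds by \eqref{aprop} and \eqref{aprop2}, condition (b) by Lemma~\ref{travel}, and condition (c) by Corollary~\ref{escape}. This is a contradiction.
\end{proof}

\section{The case of arbitrary operators on $L^1$}

We drop the assumptions and conventions of Sections~3 and~4, and impose only the following.

\begin{assum}\label{ass1}
The operator $A$ generates a cosine operator function $C$ on $L^1(X,\mu)$, and $e^{tA}$, $t>0$, are kernel operators satisfying \eqref{rows}.
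\end{assum}

The second condition holds whenever $e^{tA}$ maps $L^1$ into $L^\infty$.

For $\phi\in L^1(\R,e^{\omega|s|}ds)$ let $C[\phi]:=\int\phi(s)C(s)\,ds$. By \eqref{dal} and \eqref{weier}, $C[\phi]e^{tA}=C[\phi*g_t]$, which tends to $C[\phi]$ in norm as $t\to0$. Hence $C[\phi]$ is a kernel operator. We first show that a wave emitted at $y$ and observed at $x$ is a measure in time.

\begin{lemma}\label{meas}
For a.e.\ $(x,y)$ there is an even complex Radon measure $\kappa_{xy}$ on $\R$ with the following properties, where $\varpi(s):=e^{-(\omega+1)|s|}$.
\begin{enumerate}
\item $\int\varpi\,d|\kappa_{xy}|\le h(x,y)$ for a function $h$ with $\operatorname{ess\,sup}_y\|h(\cdot,y)\|_1<\infty$.
\item For each $\phi\in\varpi\,C_0(\R)$ we have $C[\phi](x,y)=\int\phi\,d\kappa_{xy}$ a.e.
\item $|(\kappa_{xy}*g_t)(s)|\le\|C(s)\|\,k_t^*(x)$ for all $s\in\R$ and $t>0$.
\end{enumerate}
\end{lemma}

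\begin{proof}
Consider $\sum_I|C[\varpi\one_I](x,y)|$, where $I$ runs through the dyadic intervals of length $2^{-n}$. These sums increase a.e.\ with $n$, and their integrals in $x$ are at most $\int\varpi(s)\|C(s)\|\,ds$. Let $h$ be their limit. Then
$$|C[\varpi\phi](x,y)|\le\|\phi\|_\infty h(x,y)\qquad\text{a.e.}$$
for dyadic step functions $\phi$, and by approximation for each $\phi\in C_0(\R)$. Using a countable dense $\mathbb Q(i)$-subspace of $C_0(\R)$ and the Riesz representation theorem, we obtain (1) and (2). The measures are even because $C$ is.

Finally, $e^{tA}C(s)=C[g_t(s-\cdot)]$. Comparing the rows of the two kernels we find
\begin{equation}\label{row}
(\kappa_{x\,\cdot}*g_t)(s)=C(s)'k_t(x,\cdot)\qquad\text{for a.e. }x.
\end{equation}
This proves (3) for $(s,t)$ in a countable set. We take it so that the corresponding points $(s,\|C(s)\|,t)$ are dense among all such points. Then (3) follows by continuity.
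\end{proof}

Fix $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and define
$$J_t(x,y,z):=\iint(\kappa_{xy}*g_t)(s+s')\,\chi(s)\chi(s')\,d\kappa_{yz}(s)\,d\kappa_{zx}(s').$$
By Lemma~\ref{meas},
\begin{equation}\label{dom}
|J_t(x,y,z)|\le\mathrm{const}\cdot k_t^*(x)\,h(y,z)\,h(z,x),
\end{equation}
and $h(y,z)h(z,x)$ is integrable in $(y,z)$ for a.e.\ $x$.

\begin{lemma}\label{triple}
For a.e.\ $x$ and every $\varepsilon>0$ there is a constant $c_{x,\varepsilon}$ such that
$$\Big|k_t(x,x)-4\iint J_t(x,y,z)\,d\mu(y)\,d\mu(z)\Big|\le\varepsilon k_t^*(x)+c_{x,\varepsilon},\qquad0<t\le1 .$$
\end{lemma}

\begin{proof}
All terms are continuous in $t$, so it suffices to consider rational $t$. For $S\in\mathcal L(L^1)$ put
$$D(S):=\langle Sk_{t/2}(\cdot,x),k_{t/2}(x,\cdot)\rangle,$$
where the brackets denote the duality between $L^1$ and $L^\infty$. Thus $D(I)=k_t(x,x)$. Let $\phi,\tilde\phi\in C_c(\R)$. Since $C[\phi]$ commutes with the semigroup, for a.e.\ $x$ we have
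\begin{equation}\label{col}
C[\phi]\,k_{t/2}(\cdot,x)=e^{tA/2}\big(C[\phi](\cdot,x)\big).
\end{equation}
Together with \eqref{row} this gives, for fixed $r\in\R$ and a.e.\ $x$,
$$D\big(C(r)C[\phi]C[\tilde\phi]\big)=\iint(\kappa_{xy}*g_t)(r)\Big(\int\phi\,d\kappa_{yz}\Big)\Big(\int\tilde\phi\,d\kappa_{zx}\Big)d\mu(y)\,d\mu(z).$$

Take a continuous partition of unity $(\phi_i)$ on $[-1,1]$ and points $s_i\in\operatorname{supp}\phi_i$. Apply the last identity with $\phi=\chi\phi_i$, $\tilde\phi=\chi\phi_j$ and $r=s_i+s_j$, and sum over $i,j$. Let the mesh tend to zero along a sequence. Strong continuity on the left and dominated convergence on the right yield
$$D\Big(\iint\chi(s)\chi(s')C(s+s')C(s)C(s')\,ds\,ds'\Big)=\iint J_t\,d\mu\,d\mu .$$
By \eqref{dal},
$$4C(s+s')C(s)C(s')=I+C(2s)+C(2s')+C(2s+2s').$$
Therefore $4\iint J_t=k_t(x,x)+D(C[\phi_0])$ for a fixed $\phi_0\in C_c(\R)$.

Put $u:=C[\phi_0](\cdot,x)\in L^1$. By \eqref{col}, for every $\tau>0$,
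$$|D(C[\phi_0])|=|\langle u,k_t(x,\cdot)\rangle|\le\|u-e^{\tau A}u\|_1\,k_t^*(x)+\|e^{tA}u\|_1\,k_\tau^*(x).$$
The claim follows by choosing $\tau$ small.
\end{proof}

These two lemmas suffice to exclude $d>1$. To exclude $d<1$ we also need a fact about measures without atoms. Its proof borrows Helson's use of weak limits of translates from the theory of idempotent measures, and the argument showing that a locally compact monothetic group is compact or discrete (see \cite[Chapts.~2 and~3]{Ru62}).

\begin{lemma}\label{flat}
Let $\sigma$ be a finite complex measure on $\R$ without atoms, and let $t_n\to0$ and $V_n\to\infty$. If $\int|\hat\sigma(\xi)|^2e^{-t_n\xi^2}d\xi=O(V_n)$, then $\int|\hat\sigma(\xi)|^3e^{-t_n\xi^2}d\xi=o(V_n)$.
\end{lemma}

\begin{proof}
On $L^2(|\sigma|)$ consider the unitary group $U_\xi u(s):=e^{-i\xi s}u(s)$ and the functional $\ell(u):=\int u\,d|\sigma|$. Then $\xi\mapsto\ell(U_\xi u)$ is the Fourier transform of $u|\sigma|$. Let $u_0:=d\sigma/d|\sigma|$ and $\mathcal B:=\{u:0<\|u\|\le\|u_0\|\}$. In the weak topology $\mathcal B$ is locally compact and second countable. Let $m_n$ be the image of $V_n^{-1}e^{-t_n\xi^2}d\xi$ under $\xi\mapsto U_\xi u_0$. Then $\int|\ell|^2dm_n=O(1)$. Suppose that $\int|\ell|^3dm_n\ge\varepsilon_0>0$ along a subsequence.

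\emph{Step 1: an invariant measure.} The image of $m_n$ under $U_\xi$ differs from $m_n$ by at most $2|\xi|/V_n$ in total variation. Hence the $m_n$ are bounded on each of the open sets $\{|\ell\circ U_\xi|>\delta\}$, and these sets cover $\mathcal B$. A further subsequence thus converges vaguely to a $U$-invariant Radon measure $m$ on $\mathcal B$ with $\int|\ell|^2dm<\infty$. For small $\delta$, the $m_n$-measure of the compact set $\{|\ell|\ge\delta\}$ is bounded below, so $m\ne0$.

Let $Z$ be a Lebesgue null set that carries the singular part of $\sigma$. If $w\in L^2(|\sigma|)$ vanishes on $Z$, then $\langle U_\xi u_0,w\rangle\to0$ as $|\xi|\to\infty$, by the Riemann--Lebesgue lemma. Hence the open set $\{|\langle\cdot,w\rangle|>\delta\}$ has $m_n$-measure $O(1/V_n)$ and is $m$-null. By separability, \emph{$u|\sigma|$ is a nonzero singular measure for $m$-a.e.\ $u$.}

From now on balls are open norm balls intersected with $\mathcal B$. Again by separability, there is a $u\in\mathcal B$ such that all balls centred at $u$ have positive measure. Put $P_\varepsilon:=\{\xi:\|U_\xi u-u\|<\varepsilon\}=-P_\varepsilon$.

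\emph{Step 2: each $P_\varepsilon$ is unbounded.} Suppose that $P_\varepsilon\subset[-b,b]$, and let $O$ be the ball of radius $\varepsilon/2$ about $u$. Then $U_\xi O\cap U_{\xi'}O=\emptyset$ for $|\xi-\xi'|>b$. By invariance,
$$\int_O\int_\R|\ell(U_\xi w)|^2d\xi\,dm(w)\le b\int|\ell|^2dm<\infty .$$
By Plancherel's theorem $w|\sigma|$ is absolutely continuous for $m$-a.e.\ $w\in O$, contrary to Step~1.

\emph{Step 3: recurrence with bounded gaps.} Choose $0<r<\|u\|$ so that the ball of radius $2r$ about $u$ has finite measure. The balls of radius $r/4$ about the points $U_\xi u$, $\xi\in P_r$, lie in it and have equal positive measure. Hence there are finitely many $\xi_i\in P_r$ with $P_r\subset\bigcup_i(\xi_i+P_{r/2})$. By Step~2 we can choose $\xi_i'\in P_{r/2}$ with $\xi_i'\ge\xi_i+1$.

For every $\xi\in P_r$, one of the numbers $\xi-\xi_i+\xi_i'$ lies again in $P_r$. Starting from $0$, we see that $P_r$ has bounded gaps. On $P_r$ we have $\operatorname{Re}\langle U_\xi u,u\rangle\ge\|u\|^2/2$. But $\langle U_\xi u,u\rangle$ is the Fourier transform of the atomless measure $|u|^2|\sigma|$. It is uniformly continuous, and by Wiener's lemma its quadratic mean is zero. This is a contradiction.
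\end{proof}

\begin{theo}\label{main1}
Under the Assumptions~\ref{ass1} the following hold.
\begin{enumerate}
\item For a.e.\ $x$ we have $k_t(x,x)=o(k_t^*(x))$ along every sequence $t\to0$ on which $\sqrt t\,k_t^*(x)\to\infty$.
\item Let $V>0$ be continuous with $V(t)\to\infty$ as $t\to0$, and let $k_t^*(x)=O(V(t))$ for a.e.\ $x$. Then there is a function $c$ such that
$$k_t(x,x)=\frac{c(x)}{\sqrt t}+o(V(t))\qquad\text{as }t\to0,\text{ for a.e. }x .$$
One can take $c=0$ if $V_*:=\liminf_{t\to0}\sqrt t\,V(t)$ equals $0$ or $\infty$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma~\ref{meas}.(1), $\sqrt{4\pi t}\,(\kappa_{xy}*g_t)(s)\to\kappa_{xy}(\{s\})$ as $t\to0$, boundedly for $s$ in compact sets. Hence the finite limit
$$j(x,y,z):=\lim_{t\to0}\sqrt t\,J_t(x,y,z)$$
exists a.e.

Along a sequence as in (1) we therefore have $J_t/k_t^*(x)\to0$. By \eqref{dom} we may integrate this in $(y,z)$, and Lemma~\ref{triple} gives (1). The same argument gives (2) if $V_*=\infty$.

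Let $0<V_*<\infty$. By \eqref{dom}, $|j|\le c_x\,h(y,z)h(z,x)$ for some $c_x<\infty$. Thus $(J_t-jt^{-1/2})/V(t)$ tends to zero with an integrable majorant, and (2) holds with $c(x):=4\iint j\,d\mu\,d\mu$.

Let finally $V_*=0$. By \eqref{dom} and Lemma~\ref{triple} it suffices to show that $J_t=o(V(t))$ a.e. By Lemma~\ref{meas}.(3) and the limit at the beginning of the proof, almost all $\kappa_{xy}$ have no atoms. Let $\zeta\in C_c^\infty(\R)$ and $\sigma:=\zeta\kappa_{xy}$. Since $|s|g_t(s)\le e^{-s^2/8}$ for $t\le1$, the difference
$$(\sigma*g_t)(s)-\zeta(s)(\kappa_{xy}*g_t)(s)=\int(\zeta(r)-\zeta(s))g_t(s-r)\,d\kappa_{xy}(r)$$
is bounded for $s\in\operatorname{supp}\zeta$ and $t\le1$. By Lemma~\ref{meas}.(3),
$$\int|\hat\sigma|^2e^{-t\xi^2}d\xi=2\pi\int\sigma*g_t\,d\bar\sigma=O(V(t)),$$
so that Lemma~\ref{flat} applies to $\sigma$.

We use this for $\sigma_1:=\zeta\kappa_{xy}$, where $\zeta$ is even and equals $1$ on $[-3,3]$, and for $\sigma_2:=\chi\kappa_{yz}$ and $\sigma_3:=\chi\kappa_{zx}$. Since $\sigma_1$ is even, H\"older's inequality gives
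$$J_t=\frac1{2\pi}\int\hat\sigma_1\hat\sigma_2\hat\sigma_3\,e^{-t\xi^2}d\xi+O(1)=o(V(t)).\qedhere$$
\end{proof}

Taking $V(t)=t^{-d/2}$ we obtain the following, whose hypothesis is weaker than $(\mathrm H_d)$.

\begin{cor}\label{done}
Let $A$ generate a cosine operator function on $L^1(X)$, and let $d>0$. Assume that $\|e^{tA}\|_{L^1\to L^\infty}=O(t^{-d/2})$ as $t\to0$, and that $\limsup_{t\to0}t^{d/2}|k_t(x,x)|>0$ on a set of positive measure. Then $d=1$, and $\lim_{t\to0}\sqrt t\,k_t(x,x)$ exists for a.e.\ $x$.
\end{cor}

\begin{rems}
1. Systems are included, as one can replace $X$ by $X\times\{1,\dots,m\}$. So are operator matrices on $L^1(\Omega)\times L^1(\partial\Omega)$, and squares of generators of groups on $L^1$.

2. If $A$ is self-adjoint, then $C(t)$ has the same norm on $L^1$ and on $L^\infty$. Thus Corollary~\ref{done} also concerns the estimate $\|u(t)\|_\infty\le M\|f\|_\infty$, $|t|\le1$, for the solutions of $(\mathrm{ACP}_2)$ with $g=0$.
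\end{rems}

\section{Applications}

Let $(X,\varrho)$ be a complete, locally compact geodesic space with more than one point, and let $\mu$ be a doubling measure on it. Let $A$ be the generator of a strongly local regular Dirichlet form such that, for some $\beta\ge2$,
\begin{equation}\label{hk}
k_t(x,y)\asymp\frac1{\mu(B(x,t^{1/\beta}))}\exp\Big(-c\Big(\frac{\varrho(x,y)^\beta}t\Big)^{\frac1{\beta-1}}\Big),\qquad t>0,
\end{equation}
with different constants $c$ in the two bounds. The Gaussian case $\beta=2$ is that of spaces with a Poincar\'e inequality. Sierpi\'nski gaskets and carpets satisfy \eqref{hk} with $\beta>2$; see \cite{Ba98} and \cite{KM20}. We call $\mu$ \emph{$\alpha$-regular} if $\mu(B(x,r))\asymp r^\alpha$ for $r<\operatorname{diam}X$.

\begin{prop}\label{appl}
In this setting the following hold.
\begin{enumerate}
\item If $\beta=2$ and $\mu$ is $\alpha$-regular with $\alpha>1$, then $A$ generates a cosine operator function on $L^p(X)$ if and only if $p=2$.
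\item If $\beta\ge2$ and $\mu$ is $\alpha$-regular with $\alpha>1$, then $A$ does not generate a cosine operator function on $L^1(X)$.
\item If $\beta=2$ and $A$ generates a cosine operator function on $L^1(X)$, then $\liminf_{r\to0}\mu(B(x,r))/r>0$ for a.e.\ $x$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) and (2), condition $(\mathrm H_d)$ holds with $d=2\alpha/\beta$.

(1) By \cite[Thm.~2.13]{KM20}, for $\beta=2$ all energy measures are absolutely continuous, and the intrinsic metric is comparable to $\varrho$ at small distances. The first fact gives Assumption~\ref{ass}.(1). By the second, a truncated intrinsic distance function belongs to $\mathcal F$ and has bounded gradient (see \cite{St94}). This gradient is nonzero by the Poincar\'e inequality, which follows from \eqref{hk}. Hence Theorem~\ref{mainp} applies.

(2) One always has $\beta\le\alpha+1$, see \cite[\S~3]{Ba98}. Thus $d>1$, and Corollary~\ref{done} applies.

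(3) We have $k_t^*(x)\asymp k_t(x,x)\asymp\mu(B(x,\sqrt t))^{-1}$. Apply Theorem~\ref{main1}.(1).
\end{proof}

In Proposition~\ref{known}.(2) a string carries a singular mass at its ends. The situation is different if the whole mass lies on a Cantor set; for such wave equations see \cite{CNT14}. Here the dimension is too small rather than too large.

\begin{prop}
Let $\mu$ be the standard measure on the middle third Cantor set. Let $A$ be associated with the form $\mathcal E(u)=\int_0^1|u'|^2dx$ on $L^2(\mu)$, defined for those $u\in H^1(0,1)$ that are affine on the gaps. Then $A$ does not generate a cosine operator function on $L^1(\mu)$.
\end{prop}

\begin{proof}
Comparing $u$ with its means over the $2^n$ cells of generation $n$ we get $\|u\|_\infty^2\le2^{n+1}(\|u\|_2^2+6^{-n}\mathcal E(u))$. Taking $6^{-n}\asymp t$ gives $\|k_t\|_\infty=O(t^{-d/2})$ with $d=\log4/\log6<1$.

On the span of the indicator functions of these cells we have $\mathcal E(u)\le4\cdot6^n\|u\|_2^2$. By the min--max principle, $t^{d/2}\int k_t(x,x)\,d\mu=t^{d/2}\operatorname{tr}e^{tA}$ is bounded below. By dominated convergence, $t^{d/2}k_t(x,x)$ cannot tend to zero a.e. Now apply Corollary~\ref{done}.
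\end{proof}

Finally, we show that Theorem~\ref{mainp} cannot be strengthened to a positive loss of derivatives. The spaces are a variant of those of Laakso \cite{La00}. For their diffusions and for the spectral decomposition used below see \cite{BE04} and \cite{ST12}.

\begin{prop}\label{laakso}
For each $d>1$ there is an operator $A$ satisfying the Assumptions~\ref{ass} such that
$$\sup_{s\in\R}\big\|\cos(s\sqrt{-A})(I-A)^{-\varepsilon}\big\|_{p\to p}<\infty\qquad\text{for all }\varepsilon>0\text{ and }1\le p\le\infty .$$
\end{prop}

\begin{proof}
Choose a bounded sequence of integers $m_n\ge1$ with $m_1\cdots m_n\asymp2^{(d-1)n}$. Let $\Omega:=\prod_{n\ge1}\{1,\dots,m_n\}$, $\mathbb T:=\R/\mathbb Z$ and $X:=\mathbb T\times\Omega$, with the uniform measures. Let $Z_n\subset\mathbb T$ be the set of odd multiples of $2^{-n}$, and let $P_n$ be the average over the $n$-th coordinate of $\Omega$. Put $\Gamma(u,v):=\partial_xu\,\partial_xv$ on
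$$\mathcal F:=\{u\in L^2(\Omega;H^1(\mathbb T)):u(x,\cdot)=P_nu(x,\cdot)\text{ for all }n\text{ and }x\in Z_n\}.$$
This defines a Dirichlet form satisfying Assumptions~\ref{ass}.(1) and (2), with $\psi=\sin2\pi x$.

For finite $S\subset\mathbb N$ let $Q_S:=\prod_{n\in S}(I-P_n)\prod_{n\notin S}P_n$. These orthogonal projections add up to $I$. On the range of $Q_S$, the operator $A$ is the second derivative on $\mathbb T$ with Dirichlet conditions on $\bigcup_{n\in S}Z_n$. If $k^S_t$ denotes the heat kernel of the latter, then the diagonal of $k_t$ at a point over $x\in\mathbb T$ equals
$$\sum_Sk_t^S(x,x)\prod_{n\in S}(m_n-1).$$
The products belonging to the subsets of $\{1,\dots,n\}$ add up to $m_1\cdots m_n$.

If $\max S=n$, then $k_t^S(x,x)=O(t^{-1/2}e^{-4^nt})$. Summing over $n$ gives the upper bound in $(\mathrm H_d)$. For the lower bound take $2^{-n}\asymp\sqrt t$. At most one of $Z_1,\dots,Z_n$, say $Z_j$, comes within $2^{-n-2}$ of $x$. For $S\subset\{1,\dots,n\}\setminus\{j\}$ we then have $k_t^S(x,x)\ge ct^{-1/2}$, and the corresponding products add up to $m_1\cdots m_n/m_j$. This proves $(\mathrm H_d)$.

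The projection $\Pi_n:=\sum_{\max S=n}Q_S=(I-P_n)\prod_{j>n}P_j$ has norm at most $2$ on $L^p$. On its range, $A$ decouples over the components of $\mathbb T\setminus Z_n$. Such an interval has length $2^{1-n}$ and meets $Z_1\cup\dots\cup Z_{n-1}$ at most in its centre. If the centre lies in $Z_j$, then $A$ is the Dirichlet Laplacian of the interval on the range of $P_j$, and that of its two halves on the range of $I-P_j$. Otherwise it is the Dirichlet Laplacian of the interval.

On an interval, the Dirichlet cosine operator function is contractive on $L^p$ by d'Alembert's formula. Hence
$$\|\cos(s\sqrt{-A})e^{tA}\Pi_n\|_{p\to p}=O(e^{-4^nt})$$
uniformly in $s$. Integrating against $t^{\varepsilon-1}e^{-t}dt$ we find that $\cos(s\sqrt{-A})(I-A)^{-\varepsilon}\Pi_n$ has norm $O(4^{-n\varepsilon})$. We sum over $n$ and add the contribution of $Q_\emptyset$, which is the wave equation on $\mathbb T$.
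\end{proof}

\begin{rems}
1. For $1<p<\infty$ the spectral dimension alone does not suffice, so that the two cases really differ. On $[0,1)$ let $A\one=0$ and $Ah=-4^{n/d}h$ for the Haar functions $h$ of generation $n$. Then $e^{tA}$ is a convex combination of conditional expectations, hence Markovian, and $k_t(x,x)=1+\sum_n2^ne^{-4^{n/d}t}\asymp t^{-d/2}$ for $t\le1$. Since the Haar basis is unconditional, $A$ generates a bounded cosine operator function on $L^p$ for all $1<p<\infty$ and every $d>0$.

2. Our results are necessary conditions, and we do not claim that $d=1$ is sufficient. For $1<p<\infty$ we leave open the case $\beta>2$ of \eqref{hk}, where the energy measures are singular, and the case of doubling measures that are not $\alpha$-regular.
\end{rems}

\begin{thebibliography}{ABHN01}

\bibitem[Al01]{Al01} S. Alinhac, \emph{The null condition for quasilinear wave equations in two space dimensions I}, Invent. Math. 145 (2001), 597--618.

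\bibitem[ABHN01]{ABHN01} W. Arendt, C.J.K. Batty, M. Hieber, and F. Neubrander, \emph{Vector-valued Laplace Transforms and Cauchy Problems}, Birkh\"auser, 2001.

\bibitem[Ba98]{Ba98} M.T. Barlow, \emph{Diffusions on fractals}, Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem[BE04]{BE04} M.T. Barlow and S.N. Evans, \emph{Markov processes on vermiculated spaces}, in: Random Walks and Geometry, de Gruyter, 2004, 337--348.

\bibitem[BH91]{BH91} N. Bouleau and F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space}, de Gruyter, 1991.

\bibitem[Br66]{Br66} P. Brenner, \emph{The Cauchy problem for symmetric hyperbolic systems in $L_p$}, Math. Scand. 19 (1966), 27--37.

\bibitem[CNT14]{CNT14} J.F.-C. Chan, S.-M. Ngai, and A. Teplyaev, \emph{One-dimensional wave equations defined by fractal Laplacians}, arXiv:1406.0207.

\bibitem[Fa85]{Fa85} H.O. Fattorini, \emph{Second Order Linear Differential Equations in Banach Spaces}, North-Holland, 1985.

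\bibitem[KM20]{KM20} N. Kajino and M. Murugan, \emph{On singularity of energy measures for symmetric diffusions I: Full off-diagonal heat kernel estimates}, Ann. Probab. 48 (2020), 2920--2951; arXiv:1910.02601.

\bibitem[KST82]{KST82} C.E. Kenig, R.J. Stanton, and P.A. Tomas, \emph{Divergence of eigenfunction expansions}, J. Funct. Anal. 46 (1982), 28--44.

\bibitem[KW05]{KW05} V. Keyantuo and M. Warma, \emph{The wave equation in $L^p$-spaces}, Semigroup Forum 71 (2005), 73--92.

\bibitem[La00]{La00} T.J. Laakso, \emph{Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality}, Geom. Funct. Anal. 10 (2000), 111--123.

\bibitem[Li63]{Li63} W. Littman, \emph{The wave operator and $L_p$ norms}, J. Math. Mech. 12 (1963), 55--68.

\bibitem[MMN23]{MMN23} A. Martini, D. M\"uller, and S. Nicolussi Golo, \emph{Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type}, J. Eur. Math. Soc. 25 (2023), 785--843; arXiv:1812.02671.

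\bibitem[Mi80]{Mi80} A. Miyachi, \emph{On some estimates for the wave equation in $L^p$ and $H^p$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 331--354.

\bibitem[Mu06]{Mu06} D. Mugnolo, \emph{Operator matrices as generators of cosine operator functions}, Integral Equations Operator Theory 54 (2006), 441--464.

\bibitem[Pe80]{Pe80} J.C. Peral, \emph{$L^p$ estimates for the wave equation}, J. Funct. Anal. 36 (1980), 114--145.

\bibitem[Ru62]{Ru62} W. Rudin, \emph{Fourier Analysis on Groups}, Interscience, 1962.

\bibitem[ST12]{ST12} B. Steinhurst and A. Teplyaev, \emph{Spectral analysis and Dirichlet forms on Barlow--Evans fractals}, arXiv:1204.5207.

\bibitem[St94]{St94} K.-T. Sturm, \emph{Analysis on local Dirichlet spaces I}, J. Reine Angew. Math. 456 (1994), 173--196.

\end{thebibliography}

\end{document}
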